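\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage{amssymb,enumerate}

\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prp}[equation]{Proposition}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\DeclareMathOperator{\bnd}{bnd}
\DeclareMathOperator{\supp}{supp}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Pb}{\mathbf P}
\newcommand{\Si}{\Sigma}
\newcommand{\si}{\sigma}
\newcommand{\p}{\partial}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\wb}{\boldsymbol w}

\begin{document}

\title[Towers in ICC groups]{Towers in ICC groups \\ and arboreal Poisson boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Erschler and Kaimanovich proved that every countable group with infinite conjugacy classes carries a symmetric non-degenerate random walk of finite entropy whose Poisson boundary is the boundary of a locally finite forest on the group, and that the action on this boundary is free. We give a short self-contained proof. The forest is built together with the walk, out of finite sets chosen to have large probability. This makes word lengths, estimates of record times and filling sets unnecessary. The symmetry of the walk is handled by a one-line identity.
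\end{abstract}

\maketitle

{\footnotesize\tableofcontents}

\section*{Introduction}

The Poisson boundary of a random walk on a countable group $G$ keeps exactly that information about a sample path which is unaffected by time shifts. Bounded measurable functions on it correspond to bounded harmonic functions on $G$. The theory began with the work of Blackwell \cite{Bla55}, Dynkin -- Malyutov \cite{DM61} and Furstenberg \cite{Fur63}; see \cite{KV83} for background.

The groups on which this boundary can be non-trivial are known. By a theorem of Jaworski \cite{Jaw04}, it is trivial for all non-degenerate walks on a group without ICC\footnote{A group is \textbf{ICC} if it is non-trivial and the conjugacy class of each element other than the identity $e$ is infinite.} quotients. On every other countable group Frisch -- Hartman -- Tamuz -- Vahidi Ferdowsi \cite{FHTVF19} constructed such a walk with a non-trivial boundary. Erschler -- Kaimanovich then found walks on ICC groups whose boundary has a complete geometric description. Our aim is to give a simpler proof of their main result \cite[Theorem A]{EK23}.

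\begin{thmA}[\;=\;Theorem \ref{thm:main}]
Let $G$ be a countable ICC group. One can find a symmetric probability measure $\mu$ of finite entropy with $\supp\mu=G$, and a locally finite forest $\Fc$ whose vertices are the elements of $G$, so that the random walk $(G,\mu)$, started anywhere, has the following properties:
\begin{enumerate}[{\rm (i)}]
\item with probability one its path has a limit in the boundary $\p\Fc$;
\item with probability one the path misses only finitely many vertices of each geodesic ray leading to this limit;
\item passing to the limit identifies the Poisson boundary $\p_\mu G$ with the space $\p\Fc$ equipped with the hitting distributions;
\item $G$ acts on $\p_\mu G$ freely \textup{(mod 0)}.
\end{enumerate}
\end{thmA}

The geometric picture behind our proof is that of \cite{EK23}. Each increment of the walk has a level, and eventually the highest level seen so far is attained only once. If the increments of high level are \emph{switching}, in the sense originating in \cite{FTVF19,FHTVF19}, then the current position determines the position just before the record increment. One declares the latter to be the parent of the former.

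What we change is the way this picture is realized. In \cite{EK23} the parent map is defined on a \emph{ladder}, in terms of word lengths bounded by a \emph{gauge function}. To keep the walk within these bounds one estimates record times by record values. To reach all of $G$ one distributes its elements among the levels as \emph{filling sets}, and shows that the records eventually avoid them. We know of no other proof of Theorem A: the recent applications by Chawla -- Frisch \cite{CF25} and Forghani -- Frisch \cite{FF26} use the same framework and quote its lemmas.

None of this apparatus is needed below. The reason is that \emph{a stretch of the walk which contains no increment of level $n$ or higher is a random finite set that does not depend on the elements placed at those levels.} It can therefore be enclosed, with high probability, in a finite set chosen before these elements are. It does not matter how long the stretch is, or whether its increments come from a finite set. In particular, a measure supported on the whole group can be put at level $0$. The choice of a finite window of probability $1-2^{-n}$ occurs already in the lamplighter construction of \cite[Section 2]{CF25}, for stretches whose length is bounded by the gauge function. Here it replaces the gauge function.

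The proof is self-contained, apart from the Borel -- Cantelli lemma, L\'evy's 0--1 law and standard facts about Lebesgue spaces. It yields Theorem A in full. We do not treat the general ladders and general distributions of levels studied in \cite{EK23}.

\bigskip

\textbf{Towers. An outline of the proof of Theorem A.}

\medskip

\textbf{1.} A \textsf{tower} consists of increasing finite sets $B_n$ and of sets $\Si_n=\{s_n,s_n^{-1}\}$ such that each element of $B_n\Si_nB_n$ lies in $B_{n+1}\setminus B_n$ and determines its left factor. It gives a locally finite forest directly (Section \ref{sec:towers}).

\medskip

\textbf{2.} All we need about records follows from one estimate concerning the first two increments of level at least $n$ (Section \ref{sec:records}). If the tower is \textsf{adapted} to the walk, then each position is eventually a child of the position preceding the last record. This gives (i), (ii) and (iv), and (iii) follows from L\'evy's law applied to the walk itself, without conditional chains (Section \ref{sec:poisson}).

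\medskip

\textbf{3.} An adapted tower is obtained by choosing $B_1,s_1,B_2,s_2,\dots$ in this order (Section \ref{sec:exist}). The elements $s_n$ have to be \emph{superswitching}. Such elements were produced in \cite{FHTVF19} for amenable groups, in \cite{EK23} by an analysis of negligible sets, and in \cite{CF25} by a random walk argument. We observe that any single switching element, multiplied if necessary by an element of the given finite set, will do.

\section{Towers and their forests} \label{sec:towers}

\subsection{Towers}

Throughout, $G$ is a countably infinite group, enumerated as $G=\{g_1,g_2,\dots\}$.

\begin{dfn} \label{dfn:tower}
A set $\Si\subset G$ \textsf{separates} a set $B\subset G$ if the sets $a\Si B$, $a\in B$, are disjoint from each other and from $B$. A \textsf{tower} is a sequence $(B_n,s_n)_{n\ge1}$ of finite sets $B_n\subset G$ and elements $s_n\in G$ such that, for every $n$, the set $\Si_n=\{s_n,s_n^{-1}\}$ separates $B_n$ and
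$$
B_n\cup B_n\Si_nB_n\subset B_{n+1}\;.
$$
\end{dfn}

The \textsf{layers} $L_n=B_n\Si_nB_n\subset B_{n+1}\setminus B_n$ of a tower are pairwise disjoint. We say that the elements of $L_n$ have \textsf{height} $n$. The \textsf{children} of an element $a$ of height $m$ are the elements of the sets
\begin{equation} \label{eq:children}
a\Si_nB_n\;,\qquad m<n\le m^2\;,
\end{equation}
and $a$ is their \textsf{parent}. Let $\Fc$ be the graph on $G$ in which every parent is joined to its children. The elements outside the layers are isolated vertices of $\Fc$.

\begin{lem} \label{lem:forest}
The graph $\Fc$ is a locally finite forest.
\end{lem}

\begin{proof}
In \eqref{eq:children} we have $a\in B_{m+1}\subset B_n$, so that $a\Si_nB_n\subset L_n$. Thus a child is higher than its parent, and a vertex of height $n$ has at most one parent, because $\Si_n$ separates $B_n$. A highest vertex of a cycle would have two parents, so there are no cycles. By \eqref{eq:children} every vertex has finitely many children.
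\end{proof}

\subsection{The boundary of a forest}

The \textsf{boundary} $\p\Fc$ is the set of geodesic rays in $\Fc$, two rays being identified if they agree after the removal of finite initial segments. A sequence of vertices $w_t$ \textsf{converges} to $\xi\in\p\Fc$ if it eventually stays in the tree containing the rays of $\xi$, and the geodesics from a fixed vertex of this tree to $w_t$ converge pointwise to a ray of $\xi$. This holds, in particular, if $(v_k)$ is a ray of $\xi$ and $w_t$ is adjacent to $v_{k(t)}$ with $k(t)\to\infty$. The space $G\cup\p\Fc$ is the disjoint union of the usual compactifications of the trees of $\Fc$, so it is a Polish space.

\section{Records of the levels} \label{sec:records}

Let the \textsf{levels} $X_1,X_2,\dots$ be independent $\ZZ_+$-valued random variables with
\begin{equation} \label{eq:levels}
\Pb(X_t\ge n)=\frac1{2n}\;,\qquad n\ge1\;.
\end{equation}
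For $n\ge1$, denote by $\tau_n<\tau_n'$ the first two times $t$ with $X_t\ge n$. They are almost surely finite. The \textsf{record values} $R_1<R_2<\dots$ are the positive values taken by the running maximum of the levels, i.e., the numbers $n\ge 1$ with $X_{\tau_n}=n$. The \textsf{record times} are $T_k=\tau_{R_k}$.

The first claim of the next lemma is an instance of the known criterion for the absence of ties among records, see \cite{Ver73,Eis09}.

\begin{lem} \label{lem:records}
Almost surely, for all large $k$,
$$
T_{k+1}=\tau'_{R_k}\qquad\text{and}\qquad R_{k+1}\le R_k^2\;.
$$
\end{lem}

\begin{proof}
The variables $X_{\tau_n}$ and $X_{\tau_n'}$ are independent, and each is distributed as $X_1$ conditioned on $X_1\ge n$. Hence
$$
\Pb\bigl(X_{\tau_n}=n\;\text{ and }\;X_{\tau_n'}\notin(n,n^2]\,\bigr)
=\frac1{n+1}\left(\frac1{n+1}+\frac n{n^2+1}\right)<\frac2{n^2}\;.
$$
By the Borel -- Cantelli lemma, almost surely $n<X_{\tau_n'}\le n^2$ for all large record values $n$. For such $n$ the running maximum jumps from $n$ to $X_{\tau_n'}$ at time $\tau_n'$.
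\end{proof}

\section{The Poisson boundary in the presence of an adapted tower} \label{sec:poisson}

\subsection{Random walks and their boundaries}

Let $x_1,x_2,\dots$ be independent \textsf{increments} with a common distribution $\mu$ on $G$, and put $y_0=e$, $y_t=x_1\cdots x_t$. The \textsf{random walk} $(G,\mu)$ started at $g$ is the sequence $(gy_t)$. We denote its law on the space $G^{\ZZ_+}$ of paths $\wb=(w_t)$ by $\Pb_g$, and set $\Pb_\theta=\sum_g\theta(g)\Pb_g$ for a fixed probability measure $\theta$ with $\supp\theta=G$.

The \textsf{Poisson boundary} $\p_\mu G$ is the quotient of the Lebesgue space $(G^{\ZZ_+},\Pb_\theta)$ determined by the $\si$-algebra of shift invariant events. We write $\bnd$ for the quotient map. Left translations of paths preserve the class of $\Pb_\theta$, and the action of $G$ on $\p_\mu G$ is given by $h\bnd(\wb)=\bnd(h\wb)$.

\subsection{Adapted towers} \label{sec:adapted}

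Fix an arbitrary probability measure $\kappa$ on $G$. Take the levels $X_t$ from \eqref{eq:levels}, fair signs $\varepsilon_t=\pm1$, and $\kappa$-distributed elements $c_t$, all independent. Given a sequence $s_1,s_2,\ldots\in G$, define the increments by
$$
x_t=
\begin{cases}
c_t\;, & X_t=0\;,\\
s_n^{\varepsilon_t}\;, & X_t=n\ge1\;.
\end{cases}
$$
They are independent, with the distribution
\begin{equation} \label{eq:mu}
\mu=\frac12\,\kappa+\sum_{n\ge1}\frac{\delta_{s_n}+\delta_{s_n^{-1}}}{4n(n+1)}\;.
\end{equation}
For $n\ge1$ consider the random finite set
\begin{equation} \label{eq:W}
W_n=\bigl\{g_i\,x_1\cdots x_{\tau_n-1}:\;i\le n\bigr\}\;\cup\;\bigl\{x_{\tau_n+1}\cdots x_t:\;\tau_n\le t<\tau_n'\bigr\}\;,
\end{equation}
empty products being equal to $e$. All increments in \eqref{eq:W} have level less than $n$. Therefore, \emph{$W_n$ is defined as soon as $s_1,\dots,s_{n-1}$ are given.}

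\begin{dfn} \label{dfn:adapted}
A tower $(B_n,s_n)$ is \textsf{adapted} to $\kappa$ if $\Pb(W_n\not\subset B_n)\le2^{-n}$ for all $n$.
\end{dfn}

\subsection{Convergence, identification and freeness}

\begin{thm} \label{thm:poi}
If a tower is adapted to $\kappa$, then the measure \eqref{eq:mu} and the forest $\Fc$ of the tower have properties \textup{(i)--(iv)} of Theorem~\textup{A}.
\end{thm}

\begin{proof}
By the Borel -- Cantelli lemma, almost surely $W_n\subset B_n$ for all large $n$. Fix an outcome for which this and the conclusion of Lemma \ref{lem:records} hold. Take any starting point $g\in G$, and let
$$
v_k=gy_{T_k-1}
$$
be the position just before the $k$-th record time. If $k$ is large and $n=R_k$, then $\tau_n=T_k$, $\tau_n'=T_{k+1}$ and $g\in\{g_1,\dots,g_n\}$. So, for $T_k\le t<T_{k+1}$, in the product
$$
gy_t=v_k\cdot x_{T_k}\cdot(x_{T_k+1}\cdots x_t)
$$
the middle factor lies in $\Si_n$ and the outer factors lie in $W_n\subset B_n$. Thus
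\begin{equation} \label{eq:block}
gy_t\in v_k\Si_{R_k}B_{R_k}\subset L_{R_k}\;,\qquad T_k\le t<T_{k+1}\;.
\end{equation}
Taking $t=T_{k+1}-1$, we see that $v_{k+1}$ has height $R_k$. Since $R_{k-1}<R_k\le R_{k-1}^2$, a comparison of \eqref{eq:block} with \eqref{eq:children} now shows that, for all large $k$,
\begin{equation} \label{eq:key}
\text{$v_k$ has height $R_{k-1}$, and $gy_t$ is a child of $v_k$ whenever $T_k\le t<T_{k+1}$.}
\end{equation}

\smallskip

(i), (ii)\; By \eqref{eq:key}, $v_{k+1}$ is a child of $v_k$ for large $k$. So a tail of $(v_k)$ is a geodesic ray, and the path $(gy_t)$ converges to the boundary point of this ray. The path visits every $v_k$, and any ray with the same boundary point has all but finitely many of its vertices among the $v_k$.

\smallskip

(iii)\; The limit $\xi(\wb)\in\p\Fc$ is a shift invariant Borel function of the path, defined $\Pb_\theta$-almost everywhere. Hence it factors through $\bnd$. To prove that the resulting map $\p_\mu G\to\p\Fc$ is an isomorphism, we must show that every shift invariant event $E$ coincides (mod 0) with $\xi^{-1}(D)$ for a Borel set $D\subset\p\Fc$.

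Put $f(g)=\Pb_g(E)$. By the Markov property and L\'evy's 0--1 law,
$$
f(w_t)=\Pb_\theta(E\mid w_0,\dots,w_t)\longrightarrow\mathbf 1_E(\wb)\qquad\text{almost surely.}
$$
By (ii), a ray leading to $\xi(\wb)$ is eventually a subsequence of $\wb$, so $f$ tends to $\mathbf 1_E(\wb)$ along this ray as well. We can therefore take for $D$ the Borel set of the boundary points along whose rays $f$ tends to $1$. Since $\Pb_g\ll\Pb_\theta$, the isomorphism carries each harmonic measure $\bnd(\Pb_g)$ to the hitting distribution $\xi(\Pb_g)$.

\smallskip

(iv)\; Let $h\ne e$, and apply \eqref{eq:key} to both starting points $g$ and $hg$. The paths $(gy_t)$ and $(hgy_t)$ converge to the boundary points of the rays formed by the tails of $(v_k)$ and $(hv_k)$, and for large $k$ both $v_k$ and $hv_k$ have height $R_{k-1}$. These heights are distinct for distinct $k$. So if the two rays eventually agreed, we would have $hv_k=v_k$ for large $k$, which is impossible. Thus $\xi(h\wb)\ne\xi(\wb)$ for almost every path. As $\xi$ factors through $\bnd$, the fixed points of $h$ in $\p_\mu G$ form a null set. It remains to take the union over the countably many $h\ne e$.
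\end{proof}

\begin{rem}
The argument for (iv) also shows that the isomorphism in (iii) turns the action on $\p_\mu G$ into the action by left translation on tails of rays. The use of (ii) to identify a boundary goes back to \cite{DM61,Car72}; in \cite{EK23} it takes the form of the \emph{trunk criterion}.
\end{rem}

\section{Existence of adapted towers} \label{sec:exist}

In this section $G$ is an ICC group.

\subsection{Separating sets}

The first lemma provides the switching elements of Frisch -- Tamuz -- Vahidi Ferdowsi \cite{FTVF19}, who derive it from Neumann's lemma on coverings by cosets \cite{Neu54}. We prove it by the standard least norm argument.

\begin{lem} \label{lem:switch}
For any finite set $Z\subset G$ there is $u\in G$ with $uZu^{-1}\cap Z\subset\{e\}$.
\end{lem}

\begin{proof}
Suppose that $A=Z\setminus\{e\}$ meets all of its conjugates $uAu^{-1}$. Let $K$ be the closed convex hull of their indicator functions in $\ell^2(G\setminus\{e\})$. Every vector in $K$ has scalar product at least $1$ with $\mathbf 1_A$, so $0\notin K$. Conjugations act on $K$ by linear isometries, and therefore fix its unique vector of least norm. This vector is a non-zero square summable function which is constant on conjugacy classes. But all these classes are infinite.
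\end{proof}

The next lemma provides superswitching elements. As in \cite[Section 4]{EK23}, the exceptional case is caused by involutions. Here we do not need to know how many of them there are.

\begin{lem} \label{lem:super}
For any finite symmetric set $Z\ni e$ there is $s\in G$ such that
\begin{equation} \label{eq:super}
\si Z\si'\cap Z\subset\{e\}\qquad\text{for all }\si,\si'\in\{s,s^{-1}\}\;.
\end{equation}
\end{lem}

\begin{proof}
By Lemma \ref{lem:switch} there is $u$ with $uZ^3u^{-1}\cap Z^3=\{e\}$.

If $(uz)^2=e$ for some $z\in Z$, take $s=uz$. Then $s=s^{-1}$ and $sZs^{-1}\subset uZ^3u^{-1}$, which gives \eqref{eq:super}.

Otherwise take $s=u$. The sets $uZu^{-1}\cap Z$ and $u^{-1}Zu\cap Z$ are conjugate and equal to $\{e\}$. If $uzu=z'$ with $z,z'\in Z$, then
$$
u\,(zz')\,u^{-1}=(uz)^2=z'z\;.
$$
This element lies in $uZ^3u^{-1}\cap Z^3$, so $(uz)^2=e$, which we have excluded. Hence $uZu\cap Z$ is empty, and so is its inverse $u^{-1}Zu^{-1}\cap Z$.
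\end{proof}

\begin{cor} \label{cor:sep}
Every finite set $B\subset G$ is separated by a set of the form $\{s,s^{-1}\}$.
\end{cor}

\begin{proof}
Take a finite symmetric set $C\supset B\cup\{e\}$ with $C\neq\{e\}$, and let $s$ satisfy \eqref{eq:super} for $Z=C^3$. Let $a,a',b,b'\in B$ and $\si,\si'\in\{s,s^{-1}\}$. If $a\si b=a'\si'b'$, then $\si(bb'^{-1})\si'^{-1}=a^{-1}a'$, whence $a=a'$ by \eqref{eq:super}. If $a\si b\in B$, then $\si\in Z$, so that $\si\in\si Z\si^{-1}\cap Z$ and $\si=e$. But then \eqref{eq:super} gives $Z=\{e\}$, a contradiction.
\end{proof}

\subsection{The recursive construction}

\begin{prp} \label{prp:exist}
Every probability measure $\kappa$ on $G$ has an adapted tower.
\end{prp}

\begin{proof}
Suppose that $B_m$ and $s_m$ have been chosen for $m<n$. Then the random set $W_n$ is defined. It is almost surely finite, so $\Pb(W_n\subset B)\to1$ as the finite set $B$ increases to $G$. Choose a finite set $B_n$ with $\Pb(W_n\not\subset B_n)\le2^{-n}$ which, for $n>1$, also contains $B_{n-1}\cup B_{n-1}\Si_{n-1}B_{n-1}$. Then use Corollary \ref{cor:sep} to choose $s_n$ so that $\Si_n$ separates $B_n$.
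\end{proof}

\subsection{The Poisson boundary of ICC groups (Theorem A)}

\begin{thm}[\;=\;Theorem A] \label{thm:main}
On every countable ICC group $G$ there are a symmetric fully supported probability measure $\mu$ of finite entropy and a locally finite forest $\Fc$ with properties \textup{(i)--(iv)} stated in the Introduction.
\end{thm}

\begin{proof}
The measure $\kappa=\sum_{i\ge1}2^{-i-1}\bigl(\delta_{g_i}+\delta_{g_i^{-1}}\bigr)$ is symmetric, fully supported and of finite entropy. Take a tower adapted to $\kappa$ (Proposition \ref{prp:exist}). Its forest is locally finite by Lemma \ref{lem:forest}, and together with the measure $\mu$ from \eqref{eq:mu} it has properties (i)--(iv) by Theorem \ref{thm:poi}. Clearly $\mu$ is symmetric and fully supported, hence non-degenerate. Finally, $x_1$ is a function of $(X_1,\varepsilon_1,c_1)$, so its entropy satisfies
$$
H(\mu)\le H(X_1)+\log2+H(\kappa)<\infty\;,
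$$
where $H(X_1)$ is finite because $\Pb(X_1=n)=\frac1{2n(n+1)}$ for $n\ge1$.
\end{proof}

\begin{rem}
Properties (i)--(iv) required no assumption on $\kappa$, and the factor $1/2$ in \eqref{eq:levels} can be replaced by any $\alpha\in(0,1)$ without changing the proofs. Thus every probability measure $\kappa$ on an ICC group has a perturbation $(1-\alpha)\kappa+\alpha\kappa'$, with $\kappa'$ symmetric and of finite entropy, for which (i)--(iv) hold.
\end{rem}

\end{document}
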